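\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\mc}{\mathcal}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\nw}[1]{\|#1\|_{\mathsf w}}
\newcommand{\ns}[1]{\|#1\|_{*}}
\allowdisplaybreaks

\begin{document}

\title[Convergence of mTULA via approximate detailed balance]{Convergence bounds for the modified tamed unadjusted Langevin algorithm via approximate detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

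\begin{abstract}
The modified Tamed Unadjusted Langevin Algorithm (mTULA) draws approximate samples from a density proportional to $e^{-\beta U}$ on $\R^d$, where $U$ may be non-convex and $\nabla U$ may grow super-linearly. Neufeld, Ng and Zhang proved that its discretisation error with step size $\lambda$ is $\mc O(\lambda)$ in Wasserstein-1 distance and $\mc O(\lambda^{1/2})$ in Wasserstein-2 distance. We give a short, self-contained proof of these bounds, with explicit constants and for the same range of step sizes. It uses neither the Langevin diffusion nor a functional inequality. By the trapezoidal rule, one step of mTULA violates detailed balance by $\mc O(\lambda^3)$ in squared Hellinger distance. By the Cauchy--Schwarz inequality, this defect at most doubles when the number of steps doubles. Harris' argument then gives an $\mc O(\lambda)$ bound in a weighted total variation norm, which implies both Wasserstein bounds. Dissipativity can replace convexity at infinity, and the initial condition needs only two moments.
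\end{abstract}

\maketitle

\section{Introduction}
Many computations in statistics, machine learning and physics require samples from a distribution $\pi_\beta$ on $\R^d$ with density proportional to $e^{-\beta U}$, where $\beta>0$ and the gradient $h:=\nabla U$ can be evaluated. A common method is the Unadjusted Langevin Algorithm (ULA), which is the Euler scheme for the stochastic differential equation (SDE)
\begin{equation}\label{eq:sde}
\dee Z_t=-h(Z_t)\,\dee t+\sqrt{2\beta^{-1}}\,\dee B_t .
\end{equation}
If $h$ grows faster than linearly, the moments of ULA can explode \cite{MSH02}. Taming, that is, dividing $h$ by a factor which depends on the step size, restores stability \cite{HJK12,Sab13}. It was applied to sampling in \cite{BDMS19}, where the Wasserstein bounds require $U$ to be strongly convex.

Neufeld, Ng and Zhang \cite{NNZ22} introduced the modified Tamed Unadjusted Langevin Algorithm (mTULA). For potentials which are convex only at infinity, they obtained the orders $1$ and $1/2$ in Wasserstein-1 and Wasserstein-2 distance. Other tamed, projected and randomised schemes have since been analysed without convexity, for example in \cite{PWW23,YW25,WY25,LN26}. These proofs share a plan: the algorithm is compared with \eqref{eq:sde}, and the long-time behaviour of \eqref{eq:sde} is then invoked. The comparison needs high moments of the algorithm and a local error analysis which detects a cancellation. The long-time behaviour comes from a separate theory, such as reflection coupling or logarithmic Sobolev inequalities.

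\medskip
\textbf{Main Contribution.} We prove the two main theorems of \cite{NNZ22} without using \eqref{eq:sde}. Write $\pi$ for the density of $\pi_\beta$ and $q_n$ for the $n$-step transition density of mTULA. We measure the failure of detailed balance by
\begin{equation}\label{eq:I}
\mc I_n:=\iint\Big(\sqrt{\pi(x)q_n(x,y)}-\sqrt{\pi(y)q_n(y,x)}\Big)^2\,\dee x\,\dee y .
\end{equation}
The whole discretisation analysis consists of two inequalities, in which $\lambda$ is the step size:
\[
\mc I_1\le M^2\lambda^3,\qquad\qquad \mc I_{2n}\le 2\,\mc I_n .
\]
The first comes from the error of the trapezoidal rule. The second holds for any transition density and follows from two applications of the Cauchy--Schwarz inequality. If $N$ is a power of two of order $1/\lambda$, they give $\mc I_N=\mc O(\lambda^2)$, so $N$ steps move $\pi_\beta$ by only $\mc O(\lambda)$. The usual proof of Harris' theorem shows that $N$ steps also contract a weighted total variation norm, uniformly in $\lambda$. Summing a geometric series completes the argument. Every step is proved below, and the references serve only for attribution and comparison.

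\medskip
Section \ref{sec:main} states the assumptions and results and relates the proof to earlier work. Section \ref{sec:examples} gives two examples. Section \ref{sec:overview} lists the intermediate estimates and deduces the theorems from them. Section \ref{sec:aux} proves those estimates, and Appendix A collects the constants.

\medskip
Our notation is as follows. We write $|\cdot|$ for the Euclidean norm and the operator norm, $s\vee t$ and $s\wedge t$ for the maximum and minimum, and we set $0^0:=1$. A random vector $X$ has law $\mc L(X)$, and $\|X\|_p:=(\E|X|^p)^{1/p}$. A standard Gaussian vector $\xi$ in $\R^d$ satisfies
\begin{equation}\label{eq:gauss}
\E|\xi|^{2j}=d(d+2)\cdots(d+2j-2)\le(d+2j-2)^j,\qquad j\in\N .
\end{equation}
A Markov kernel $P$ acts on functions by $f\mapsto Pf$ and on measures by $\mu\mapsto\mu P$, and $\mu(f):=\int f\,\dee\mu$. The Wasserstein distance $W_p(\mu,\mu')$ is the infimum of $\|X-X'\|_p$ over all pairs with $\mc L(X)=\mu$ and $\mc L(X')=\mu'$. For a signed measure $\eta$ with total variation measure $|\eta|$, we put
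\[
\nw{\eta}:=\int(1+|x|^2)\,|\eta|(\dee x).
\]

\section{Assumptions and main results}\label{sec:main}
Fix $\beta>0$ and $U\in C^2(\R^d)$ with $e^{-\beta U}$ integrable. Let $h$ and $\nabla h$ be the gradient and the Hessian of $U$. Fix $r,\nu\in\N_0$. With step size $\lambda>0$, mTULA is the Markov chain
\begin{equation}\label{eq:mtula}
\theta^\lambda_0:=\theta_0,\qquad
\theta^\lambda_{n+1}:=\theta^\lambda_n-\lambda h_\lambda(\theta^\lambda_n)+\sqrt{2\lambda\beta^{-1}}\,\xi_{n+1},\qquad
h_\lambda(x):=\frac{h(x)}{(1+\lambda|x|^{2r})^{1/2}},
\end{equation}
where $\xi_1,\xi_2,\dots$ are standard Gaussian vectors, independent of each other and of $\theta_0$.

\subsection{Assumptions}
The following four assumptions are those of \cite{NNZ22}. Each inequality is required for all $x,y\in\R^d$.

\begin{assumption}\label{a:1}
$\E|\theta_0|^{r_*}<\infty$, where $r_*:=\max\{8r+8,\,4\nu+4,\,2\nu+2r+4\}$.
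\end{assumption}

\begin{assumption}\label{a:2}
For some $L,K>0$,
\[
|h(x)-h(y)|\le L(1+|x|+|y|)^r|x-y|,\qquad |h(x)|\le K(1+|x|^{r+1}).
\]
\end{assumption}

\begin{assumption}\label{a:3}
If $r>0$, then for some $a,b>0$ and $\bar r\in[0,r)$,
\[
\ip{x-y,h(x)-h(y)}\ge a|x-y|^2(|x|^r+|y|^r)-b|x-y|^2(|x|^{\bar r}+|y|^{\bar r}).
\]
If $r=0$, then $\ip{x,h(x)}\ge\tilde a|x|^2-\tilde b$ for some $\tilde a,\tilde b>0$.
\end{assumption}

\begin{assumption}\label{a:4}
For some $L_\nabla>0$, $\ |\nabla h(x)-\nabla h(y)|\le L_\nabla(1+|x|+|y|)^\nu|x-y|$.
\end{assumption}

We use Assumption \ref{a:3} only through the first part of the next remark.

\begin{remark}\label{rem:diss}
{\upshape(i)} Assumptions \ref{a:2} and \ref{a:3} imply the dissipativity condition
\begin{equation}\label{eq:diss}
\ip{x,h(x)}\ge\bar a|x|^{r+2}-\bar b,\qquad x\in\R^d .
\end{equation}
For $r=0$ we take $(\bar a,\bar b):=(\tilde a,\tilde b)$. For $r>0$ we take $\bar a:=a/2$ and $\bar b:=(2b+K)s_0^{\bar r+2}$, where $s_0:=1\vee((4b+2K)/a)^{1/(r-\bar r)}$.

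{\upshape(ii)} Under Assumption \ref{a:2} and \eqref{eq:diss}, a random vector $X$ with law $\pi_\beta$ satisfies
\begin{equation}\label{eq:B}
\|X\|_{2m}^2\le B:=1+\frac{\bar b+(d+2m)\beta^{-1}}{\bar a},\qquad\text{where } m:=\max\{\nu+3,\,4r+2\}.
\end{equation}
\end{remark}
\noindent\textit{Proof.} See Section \ref{sec:aux2}.

\subsection{Main Results}
The constant $\bar a$ is the same as in \cite{NNZ22}, and so is the step size restriction
\begin{equation}\label{eq:step}
\tilde\lambda_{\max}:=\min\Big\{1,\frac{\bar a^2}{8K^4},\frac1{\bar a^2}\Big\}.
\end{equation}
The next two statements are the main theorems of \cite[Section 2.2]{NNZ22}. Our values for the constants $C_0,\dots,C_5\in(0,\infty)$ are given in \eqref{eq:C012} and \eqref{eq:C345}. They do not depend on $\lambda$, $n$ or $\theta_0$.

\begin{theorem}\label{thm:W1}
Under Assumptions \ref{a:1}--\ref{a:4}, for all $\lambda\in(0,\tilde\lambda_{\max})$ and $n\in\N_0$,
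\[
W_1(\mc L(\theta^\lambda_n),\pi_\beta)\le C_1e^{-C_0\lambda n}\big(1+\E|\theta_0|^{r_*}\big)+C_2\lambda .
\]
\end{theorem}

\begin{theorem}\label{thm:W2}
Under Assumptions \ref{a:1}--\ref{a:4}, for all $\lambda\in(0,\tilde\lambda_{\max})$ and $n\in\N_0$,
\[
W_2(\mc L(\theta^\lambda_n),\pi_\beta)\le C_4e^{-C_3\lambda n}\big(1+\E|\theta_0|^{r_*}\big)^{1/2}+C_5\lambda^{1/2}.
\]
\end{theorem}

Both follow from one estimate, which holds in a stronger norm and under weaker hypotheses.

\begin{theorem}\label{thm:TV}
Suppose that Assumptions \ref{a:2} and \ref{a:4} hold, that \eqref{eq:diss} holds for some $\bar a,\bar b>0$, and that $\E|\theta_0|^2<\infty$. Then, for all $\lambda\in(0,\tilde\lambda_{\max})$ and $n\in\N_0$,
\[
\nw{\mc L(\theta^\lambda_n)-\pi_\beta}\le C_1e^{-C_0\lambda n}\big(1+\E|\theta_0|^2\big)+C_2\lambda .
\]
\end{theorem}

\begin{remark}
Fix the constants in the assumptions. Then $1/C_0$, $1/C_3$, $C_1$, $C_2$, $C_4$ and $C_5$ are at most $e^{\mc O(d+\beta)}$ times a polynomial in $1/\beta$. The constants of \cite{NNZ22} are also exponential in $d$ and $\beta$. Our formulas differ from theirs, and we do not claim that ours are numerically smaller. Our $C_0$ and $C_3$ remain positive for $r=0$, where the expressions given in \cite{NNZ22} vanish.
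\end{remark}

\subsection{Comparison with Related Works}
The proof in \cite{NNZ22} bounds the moments of mTULA up to order $r_*$, and the moments of a family of restarted diffusions. It then proves a strong error bound of order one by It\^o's formula and Gronwall's lemma (Lemma 4.9 there, with four supporting lemmas). Finally it applies the contraction theorem of Eberle, Guillin and Zimmer \cite{EGZ19}, which rests on reflection coupling. Here Lemmas \ref{lem:one} and \ref{lem:double} replace the strong error analysis, and Lemma \ref{lem:overlap} and Proposition \ref{prop:contr} replace \cite{EGZ19}. The local error is evaluated only under $\pi_\beta$, so we never propagate moments of order higher than four.

The most economical later argument known to us is that of Yang and Wang \cite{YW25,WY25}. It combines uniform moment bounds, a finite-time mean-square error bound, and the $W_2$-ergodicity of \eqref{eq:sde} under a logarithmic Sobolev inequality \cite{Wan20}. Lytras and Ntousis \cite{LN26} combine such an inequality with a local error framework in relative entropy. These works treat other schemes and reach order one in $W_2$ (up to logarithms in \cite{LN26}), with constants polynomial in $d$ for a given logarithmic Sobolev constant. We do not recover those refinements. Like \cite{NNZ22}, they rely on a one-sided Lipschitz condition, which we do not need. Pang, Wang and Wu \cite{PWW23} use regularity estimates for the Kolmogorov equation to obtain order one in total variation, up to a logarithm, for a projected scheme.

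Several of our ingredients are known.
\begin{itemize}
\item Lemma \ref{lem:one} is a tamed version of the classical fact that the logarithm of the Metropolis ratio of a Langevin proposal has size $\lambda^{3/2}$ \cite{RR98,BV10}. Katsoulakis, Pantazis and Rey-Bellet \cite{KPR14} proposed to assess a scheme by its irreversibility, which they measure by entropy production.
\item The geometric mean of two transition kernels is a standard tool for Hellinger distances between Markov chains \cite{Kaz78,DDG18}. The second Cauchy--Schwarz step in Lemma \ref{lem:double} is the easiest case of the Mulholland--Smith inequality \cite{MS59}.
\item Pedrotti and Whalley \cite{PW26} also start the algorithm at the target and show that local errors accumulate like the square root of the number of steps. They treat ULA for strongly convex potentials, by coupling it with \eqref{eq:sde} and solving a Poisson equation.
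\item The first half of the proof of Lemma \ref{lem:drift} follows \cite[Lemma 4.2(i)]{NNZ22}. Lemma \ref{lem:overlap} is a discrete form of coupling by change of measure \cite{ATW06}; for other minorisations uniform in the step size, see \cite{BH13,DEMS21}. Proposition \ref{prop:contr} is Hairer and Mattingly's proof of Harris' theorem \cite{HM11}. The telescoping sum \eqref{eq:tele} is standard in the perturbation theory of Markov chains \cite{RS18}.
\end{itemize}
What we have not found in the literature is the use of $\mc I_{2n}\le2\mc I_n$ to turn the one-step Metropolis ratio into a first-order bound on the bias of an unadjusted chain.

\section{Examples}\label{sec:examples}
Simulations of mTULA can be found in \cite[Section 3]{NNZ22}. We add two examples with $d=\beta=1$ which can be checked by hand. They are not used in the proofs.

\subsection{Gaussian Target}
Let $U(x)=x^2/2$ and $r=0$, so that $h_\lambda(x)=\gamma x$ with $\gamma=(1+\lambda)^{-1/2}$. The chain converges to the centred Gaussian law with variance $(\gamma-\lambda\gamma^2/2)^{-1}=1+\lambda+\mc O(\lambda^2)$. Testing against $|x|$ shows that the order $\lambda$ in Theorems \ref{thm:W1} and \ref{thm:TV} cannot be improved.

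\subsection{A Potential Which Is Not Convex at Infinity}
Let $h(x)=x^3(2+\sin\phi(x))$ with $\phi(x)=4\log(1+x^2)$. Assumptions \ref{a:2} and \ref{a:4} hold with $r=2$ and $\nu=1$, and $xh(x)\ge x^4$. Hence Theorem \ref{thm:TV} applies. At the points where $\cos\phi(x)=-1$ we have $h'(x)=x^2(6-8x^2/(1+x^2))$, so $h'$ is unbounded below. Thus Assumption \ref{a:3} and the one-sided Lipschitz condition both fail.

\section{Proof Overview of the Main Results}\label{sec:overview}
For the estimates of this section we assume the hypotheses of Theorem \ref{thm:TV} and fix $\lambda\in(0,\tilde\lambda_{\max})$. We write $\pi$ for both $\pi_\beta$ and its density.

\subsection{Auxiliary Quantities}
Let $\sigma:=\sqrt{2\lambda/\beta}$ and let $\varphi$ be the density of $\mc N(0,\sigma^2I_d)$. The transition kernel $Q$ of \eqref{eq:mtula} has density $q_1(x,y)=\varphi(y-x+\lambda h_\lambda(x))$, and $Q^n$ has density $q_n$.

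The strength of the tamed drift at radius $s\ge0$ is described by
\[
\psi(s):=\frac{\bar a s^r}{(1+\lambda s^{2r})^{1/2}} .
\]
This function is non-decreasing, $\psi\le\bar a/\sqrt\lambda$, and $\bar a/2\le\psi(1)\le\bar a$. By \eqref{eq:diss} and Assumption \ref{a:2},
\begin{equation}\label{eq:tamed}
\ip{x,h_\lambda(x)}\ge\psi(|x|)|x|^2-\bar b,\qquad |h_\lambda(x)|\le K+\frac K{\bar a}\psi(|x|)|x| .
\end{equation}
We choose a length scale $R$ and a rate $\kappa$ at which the drift balances the noise. This choice is what keeps the constants of size $e^{\mc O(d+\beta)}$.

\begin{definition}\label{def:scales}
Put $A:=\bar a+2\bar b+2K^2+2(d+2)/\beta$. Let $R\ge1$ be the solution of $R^2\psi(R)=A$, and let $\kappa:=\psi(R)$. Since $\kappa\lambda\le\bar a\sqrt\lambda\le1$, there is $N\in\{1,2,4,8,\dots\}$ with $1\le\kappa\lambda N<2$. Set
\[
P:=Q^N,\qquad V(x):=\frac{|x|^2}{R^2},\qquad \ns{\eta}:=\int(1+\epsilon V)\,\dee|\eta|,
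\]
where $\epsilon:=\frac13e^{-2D}$, $D:=c^2\beta A$ and $c:=5+3K(r+7)^{r+1}/\bar a$.
\end{definition}

The numbers $A$, $c$, $D$ and $\epsilon$ do not depend on $\lambda$. Moreover $D\ge4$, $\epsilon\le1/4$, and
\begin{equation}\label{eq:scales}
\kappa R^2=A,\qquad \kappa\ge\frac{\bar a}2,\qquad 1\le R^2\le\frac{2A}{\bar a},\qquad N\lambda\le\frac4{\bar a}.
\end{equation}

\subsection{Preliminary Estimates}
The first two lemmas concern the quantity $\mc I_n$ of \eqref{eq:I}.

\begin{lemma}\label{lem:one}
We have $\mc I_1\le M^2\lambda^3$, where $M:=\beta\big(L_\nabla+K(1+K+L)\big)\big(4(1+K+\sqrt{\bar a})\sqrt B\,\big)^m$.
\end{lemma}

\begin{lemma}\label{lem:double}
For every $n\in\N$, we have $\mc I_{2n}\le2\,\mc I_n$.
\end{lemma}

The other two are the drift and overlap conditions of Harris' theorem.

\begin{lemma}\label{lem:drift}
For $p\in\{1,2\}$ and $n\in\N_0$, we have $Q^n(V^p)\le e^{-\kappa\lambda n}V^p+2^p$.
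\end{lemma}

\begin{lemma}\label{lem:overlap}
If $|x|,|y|\le5R$, then $|\delta_xP-\delta_yP|(\R^d)\le2-6\epsilon$.
\end{lemma}
\noindent\textit{Proofs.} See Section \ref{sec:aux4}.

\subsection{Proof of the main theorems}
The lemmas show that $P$ almost preserves $\pi$ and that $P$ is a contraction.

\begin{proposition}\label{prop:defect}
We have $\ns{\pi P-\pi}\le12BM\lambda/\sqrt{\bar a}$.
\end{proposition}

\begin{proposition}\label{prop:contr}
If $\eta$ is a signed measure with $\eta(\R^d)=0$ and $\ns\eta<\infty$, then $\ns{\eta P}\le(1-\epsilon)\ns\eta$.
\end{proposition}
\noindent\textit{Proofs.} See Section \ref{sec:aux4}.

\begin{proof}[Proof of Theorem \ref{thm:TV}]
Let $\mu:=\mc L(\theta_0)$ and write $n=kN+j$ with $0\le j<N$. Then
\begin{equation}\label{eq:tele}
\mu Q^n-\pi=(\mu Q^j-\pi)P^k+\sum_{i=0}^{k-1}(\pi P-\pi)P^i .
\end{equation}
Propositions \ref{prop:defect} and \ref{prop:contr} give
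\[
\ns{\mu Q^n-\pi}\le(1-\epsilon)^k\ns{\mu Q^j-\pi}+\frac{12BM}{\epsilon\sqrt{\bar a}}\,\lambda .
\]
By Lemma \ref{lem:drift}, \eqref{eq:B} and $V(x)\le|x|^2$,
\[
\ns{\mu Q^j-\pi}\le2+\mu Q^j(V)+\pi(V)\le4+\E|\theta_0|^2+B\le5B(1+\E|\theta_0|^2).
\]
By \eqref{eq:scales}, $k\ge n/N-1\ge\bar a\lambda n/4-1$, so $(1-\epsilon)^k\le2e^{-\epsilon\bar a\lambda n/4}$. Also $\nw\eta\le(R^2/\epsilon)\ns\eta\le\frac{2A}{\bar a\epsilon}\ns\eta$ for every $\eta$. The theorem follows with
\begin{equation}\label{eq:C012}
C_0:=\frac{\bar a\epsilon}4,\qquad C_1:=\frac{20AB}{\bar a\epsilon},\qquad C_2:=\frac{24ABM}{\bar a^{3/2}\epsilon^2}.
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:W1} and \ref{thm:W2}]
We recall a standard bound \cite[Theorem 6.15]{Vil09}. Couple two probability measures $\mu,\mu'$ by leaving their common part in place and coupling the remainders independently. Since $|x-y|^p\le2^{p-1}(|x|^p+|y|^p)$, this gives $W_p^p(\mu,\mu')\le2^{p-1}\int|x|^p\,\dee|\mu-\mu'|$. Hence
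\[
W_1(\mu,\mu')\le\tfrac12\nw{\mu-\mu'},\qquad W_2^2(\mu,\mu')\le2\nw{\mu-\mu'}.
\]
Theorem \ref{thm:TV} applies by Remark \ref{rem:diss}(i), and $1+\E|\theta_0|^2\le2(1+\E|\theta_0|^{r_*})$. This proves Theorem \ref{thm:W1}. Using $\sqrt{s+t}\le\sqrt s+\sqrt t$, we obtain Theorem \ref{thm:W2} with
\begin{equation}\label{eq:C345}
C_3:=C_0/2,\qquad C_4:=2\sqrt{C_1},\qquad C_5:=\sqrt{2C_2}.
\end{equation}
\end{proof}

\section{Proof of Auxiliary Results}\label{sec:aux}
\subsection{Proof of the Remark in Section \ref{sec:main}}\label{sec:aux2}

\begin{proof}[Proof of Remark \ref{rem:diss}]
(i) Let $r>0$. Assumption \ref{a:3} with $y=0$ and the bound $|h(0)|\le K$ give
\[
\ip{x,h(x)}\ge a|x|^{r+2}-(2b+K)(1\vee|x|)^{\bar r+2}.
\]
The subtracted term is at most $\frac a2|x|^{r+2}$ if $|x|\ge s_0$, and at most $\bar b$ otherwise.

(ii) By \eqref{eq:diss}, $\ip{x,h(x)}\ge\bar a|x|^2-\bar a-\bar b$. Integrating along rays shows that $e^{-\beta U}$ has Gaussian decay. So the divergence of $|x|^{2j}x\,e^{-\beta U(x)}$ integrates to zero for each $j\in\N_0$, which gives
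\[
\frac{d+2j}\beta\,\E|X|^{2j}=\E\big[|X|^{2j}\ip{X,h(X)}\big]\ge\bar a\,\E|X|^{2j+2}-(\bar a+\bar b)\,\E|X|^{2j}.
\]
Thus $\E|X|^{2j+2}\le B\,\E|X|^{2j}$ for $0\le j<m$, and $\E|X|^{2m}\le B^m$.
\end{proof}

\subsection{Proof of Auxiliary Results in Section \ref{sec:overview}}\label{sec:aux4}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Let $X$ have law $\pi$ and let $\xi$ be an independent standard Gaussian vector. Put $v:=-\lambda h_\lambda(X)+\sigma\xi$ and $Y:=X+v$, so that $(X,Y)$ has density $\pi(x)q_1(x,y)$. The function
\[
\ell(x,y):=\log\frac{\pi(x)q_1(x,y)}{\pi(y)q_1(y,x)}
\]
is antisymmetric, while the integrand of $\mc I_1$ is symmetric and vanishes where $\ell=0$. Therefore
\begin{equation}\label{eq:Iell}
\mc I_1=2\iint_{\{\ell>0\}}\big(1-e^{-\ell(x,y)/2}\big)^2\pi(x)q_1(x,y)\,\dee x\,\dee y\le\tfrac12\,\E\big[\ell(X,Y)^2\big].
\end{equation}
Expanding the two Gaussian exponents gives
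\[
\beta^{-1}\ell(X,Y)=U(Y)-U(X)-\tfrac12\ip{v,h_\lambda(X)+h_\lambda(Y)}+\tfrac\lambda4\big(|h_\lambda(Y)|^2-|h_\lambda(X)|^2\big)=T_1+T_2+T_3,
\]
where
\begin{align*}
T_1&:=U(Y)-U(X)-\tfrac12\ip{v,h(X)+h(Y)}=\int_0^1(\tfrac12-t)\ip{v,\big(\nabla h(X+tv)-\nabla h(X)\big)v}\dee t,\\
T_2&:=\tfrac12\ip{v,(h-h_\lambda)(X)+(h-h_\lambda)(Y)},\\
T_3&:=\tfrac\lambda4\ip{h_\lambda(Y)+h_\lambda(X),\,h_\lambda(Y)-h_\lambda(X)}.
\end{align*}
The term $T_1$ is the error of the trapezoidal rule. Its integral form follows from an integration by parts and $\int_0^1(\frac12-t)\,\dee t=0$.

Set $\Gamma:=2(1+K)(1+|X|)+2\sqrt{2/\beta}\,|\xi|\ge1$. By \eqref{eq:tamed}, $\psi\le\bar a/\sqrt\lambda$ and $\lambda\le1$, we have $|v|\le\sqrt\lambda\,\big(K(1+|X|)+\sqrt{2/\beta}\,|\xi|\big)$. Hence
\[
|v|\le\sqrt\lambda\,\Gamma,\qquad 1+2(|X|\vee|Y|)\le\Gamma .
\]
For $z\in\{X,Y\}$, Assumption \ref{a:2} and the inequality $1-(1+t)^{-1/2}\le t/2$ give
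\[
|h_\lambda(z)|\le|h(z)|\le K\Gamma^{r+1},\qquad |h(z)-h_\lambda(z)|\le\tfrac12\lambda K\Gamma^{3r+1}.
\]
Using Assumption \ref{a:4} for $T_1$ and the Lipschitz bound of Assumption \ref{a:2} for $T_3$, we find
\[
|T_1|\le L_\nabla\lambda^{3/2}\Gamma^{\nu+3},\qquad
|T_2|\le K\lambda^{3/2}\Gamma^{3r+2},\qquad
|T_3|\le\lambda K\Gamma^{r+1}\big(L\sqrt\lambda\,\Gamma^{r+1}+\lambda K\Gamma^{3r+1}\big).
\]
So $|\ell(X,Y)|\le\beta\big(L_\nabla+K(1+K+L)\big)\lambda^{3/2}\Gamma^m$. By \eqref{eq:gauss}, \eqref{eq:B} and $(d+2m)/\beta\le\bar aB$, we have $\|\Gamma\|_{2m}\le4(1+K+\sqrt{\bar a})\sqrt B$. Now \eqref{eq:Iell} gives the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:double}]
The kernel $S_n(x,y):=\sqrt{q_n(x,y)q_n(y,x)}$ is symmetric. Expanding the square in \eqref{eq:I} gives
\[
\mc I_n=2(1-\rho_n),\qquad\rho_n:=\iint\sqrt{\pi(x)}\,S_n(x,y)\sqrt{\pi(y)}\,\dee x\,\dee y .
\]
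By the Chapman--Kolmogorov equation and the Cauchy--Schwarz inequality,
\[
S_{2n}(x,y)=\Big(\int q_n(x,z)q_n(z,y)\,\dee z\int q_n(z,x)q_n(y,z)\,\dee z\Big)^{1/2}\ge\int S_n(x,z)S_n(y,z)\,\dee z .
\]
Put $g(z):=\int\sqrt{\pi(x)}\,S_n(x,z)\,\dee x$. Tonelli's theorem and a second application of Cauchy--Schwarz, with $\int\pi=1$, give
\[
\rho_{2n}\ge\int g(z)^2\,\dee z\ge\Big(\int g(z)\sqrt{\pi(z)}\,\dee z\Big)^2=\rho_n^2\ge2\rho_n-1 .
\]
Hence $1-\rho_{2n}\le2(1-\rho_n)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:drift}]
Fix $x$ and let $z:=x-\lambda h_\lambda(x)$. By \eqref{eq:tamed}, $\psi\le\bar a/\sqrt\lambda$ and \eqref{eq:step},
\[
\lambda|h_\lambda(x)|^2\le2K^2+\frac{2K^2\sqrt\lambda}{\bar a}\,\psi(|x|)|x|^2\le2K^2+\psi(|x|)|x|^2 .
\]
Together with the first bound in \eqref{eq:tamed}, this gives $|z|^2\le|x|^2-\lambda\psi(|x|)|x|^2+\lambda(2\bar b+2K^2)$. Since $\psi$ is non-negative and non-decreasing, $\psi(|x|)|x|^2\ge\kappa(|x|^2-R^2)$. Recalling that $A=\kappa R^2$, we obtain
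\[
|z|^2+(d+2)\sigma^2\le(1-\kappa\lambda)|x|^2+2\kappa\lambda R^2 .
\]
For a standard Gaussian vector $\xi$,
\[
\big(\E|z+\sigma\xi|^2\big)^2\le\E|z+\sigma\xi|^4=|z|^4+2(d+2)\sigma^2|z|^2+d(d+2)\sigma^4\le\big(|z|^2+(d+2)\sigma^2\big)^2 .
\]
As $\kappa\lambda\le1$, the convexity of $t\mapsto t^p$ gives
\[
Q(V^p)\le\big((1-\kappa\lambda)V+2\kappa\lambda\big)^p\le(1-\kappa\lambda)V^p+2^p\kappa\lambda,\qquad p\in\{1,2\}.
\]
Iterating this inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:overlap}]
Let $|x|\le5R$. We compare the chain started at $x$ with a Gaussian walk whose endpoint does not depend on $x$. For $0\le k\le N$, put
\[
G_k:=\sigma(\xi_1+\dots+\xi_k),\qquad Y_k:=(1-k/N)x+G_k,\qquad u_k:=\sigma^{-1}\big(\lambda h_\lambda(Y_k)-x/N\big).
\]
With $y_0=x$, the vector $(Y_1,\dots,Y_N)$ has the positive density $\prod_{k<N}\varphi(y_{k+1}-y_k+x/N)$, and the first $N$ steps of the chain have density $\prod_{k<N}q_1(y_k,y_{k+1})$. The ratio of the second density to the first, evaluated at $(Y_1,\dots,Y_N)$, is
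\[
\prod_{k<N}\frac{\varphi(\sigma\xi_{k+1}+\sigma u_k)}{\varphi(\sigma\xi_{k+1})}=e^{-H_x},\qquad H_x:=\sum_{k<N}\Big(\ip{u_k,\xi_{k+1}}+\tfrac12|u_k|^2\Big).
\]
Since $Y_N=G_N$, every bounded measurable $f$ satisfies
\begin{equation}\label{eq:girsanov}
Pf(x)=\E\big[e^{-H_x}f(G_N)\big].
\end{equation}

Next we show that $\E|H_x|\le D$. The definition of $\psi$ gives $\psi(s)\le\kappa\,(1\vee\frac sR)^r$. So, by \eqref{eq:tamed} and $\kappa R\ge\bar a/2$,
\[
|h_\lambda(Y_k)|\le\frac{3K}{\bar a}\,\kappa R\,\Big(5+\frac{|G_k|}R\Big)^{r+1}.
\]
By \eqref{eq:gauss}, $\kappa\lambda N<2$ and $\beta A\ge2(d+2)$,
\[
\|G_k\|_{2r+2}^2\le N\sigma^2(d+2r)\le\frac{4(d+2r)}{\beta A}R^2\le(r+2)^2R^2 .
\]
Also $|x|/N\le5\lambda\kappa R$. These three bounds give $\sigma\|u_k\|_2\le c\lambda\kappa R$, and therefore
\[
\sum_{k<N}\E|u_k|^2\le\frac{N\beta}{2\lambda}(c\lambda\kappa R)^2=\frac{\kappa\lambda N}2\,c^2\beta A\le D .
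\]
As $u_k$ depends only on $\xi_1,\dots,\xi_k$, the variables $\ip{u_k,\xi_{k+1}}$ are orthogonal in $L^2$, with second moments $\E|u_k|^2$. Hence $\E|H_x|\le\sqrt D+D/2\le D$.

Now construct $H_y$ from the same $\xi_1,\dots,\xi_N$. By \eqref{eq:girsanov}, $\E e^{-H_x}=\E e^{-H_y}=1$ and
\[
|\delta_xP-\delta_yP|(\R^d)\le\E\big|e^{-H_x}-e^{-H_y}\big|=2-2\,\E\big[e^{-H_x}\wedge e^{-H_y}\big].
\]
By Jensen's inequality, $\E[e^{-H_x}\wedge e^{-H_y}]\ge\E e^{-|H_x|-|H_y|}\ge e^{-2D}=3\epsilon$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:defect}]
Since $N$ is a power of two, Lemmas \ref{lem:one} and \ref{lem:double} and \eqref{eq:scales} give
\[
\mc I_N\le N\mc I_1\le NM^2\lambda^3\le4M^2\lambda^2/\bar a .
\]
Put $J(x,y):=\sqrt{\pi(x)q_N(x,y)}$ and $f:=1+V$. The density of $\pi P-\pi$ at $y$ is $\int\big(J(x,y)^2-J(y,x)^2\big)\dee x$. By the Cauchy--Schwarz inequality,
\begin{align*}
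\ns{\pi P-\pi}&\le\iint|J(x,y)-J(y,x)|\,f(y)\big(J(x,y)+J(y,x)\big)\,\dee x\,\dee y\\
&\le\sqrt{\mc I_N}\,\Big(\sqrt{\pi P(f^2)}+\sqrt{\pi(f^2)}\Big).
\end{align*}
We have $\pi(V^2)\le B^2$ by \eqref{eq:B}, and $\pi P(V^2)\le B^2+4$ by Lemma \ref{lem:drift}. By Minkowski's inequality, the last bracket is at most $(B+3)+(B+1)\le6B$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:contr}]
Let $x,y\in\R^d$ and $s:=V(x)+V(y)$. Lemma \ref{lem:drift} and $\kappa\lambda N\ge1$ give $PV\le V/2+2$. If $s\le24$, then $|x|,|y|\le5R$ and Lemma \ref{lem:overlap} applies. Hence
\[
\ns{\delta_xP-\delta_yP}\le2-6\epsilon\mathbf 1_{\{s\le24\}}+\epsilon\Big(\frac s2+4\Big)\le2-2\epsilon+\frac34\epsilon s\le(1-\epsilon)(2+\epsilon s).
\]
The second inequality uses $6\le s/4$ when $s>24$, and the third uses $\epsilon\le1/4$.

If $\eta\ne0$, write $\eta=t(\eta_+-\eta_-)$ with $t>0$ and mutually singular probability measures $\eta_\pm$. Then $\eta P=t\iint(\delta_xP-\delta_yP)\,\eta_+(\dee x)\eta_-(\dee y)$, and so
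\[
\ns{\eta P}\le(1-\epsilon)\,t\,\big(2+\epsilon\eta_+(V)+\epsilon\eta_-(V)\big)=(1-\epsilon)\ns\eta.\qedhere
\]
\end{proof}

\section*{Appendix A. Analytic Expression of Constants}
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll|l}
Location & Constant & Expression\\ \hline
Remark \ref{rem:diss} & $\bar a$ & $a/2$ if $r>0$; \ $\tilde a$ if $r=0$\\
 & $\bar b$ & $(2b+K)\big(1\vee\frac{4b+2K}a\big)^{(\bar r+2)/(r-\bar r)}$ if $r>0$; \ $\tilde b$ if $r=0$\\
 & $m$ & $\max\{\nu+3,\,4r+2\}$\\
 & $B$ & $1+(\bar b+(d+2m)/\beta)/\bar a$\\ \hline
Definition \ref{def:scales} & $A$ & $\bar a+2\bar b+2K^2+2(d+2)/\beta$\\
 & $\epsilon$ & $\frac13\exp\big\{-2\beta A\,(5+3K(r+7)^{r+1}/\bar a)^2\big\}$\\ \hline
Lemma \ref{lem:one} & $M$ & $\beta(L_\nabla+K(1+K+L))\big(4(1+K+\sqrt{\bar a})\sqrt B\,\big)^m$\\ \hline
Theorems \ref{thm:W1}, \ref{thm:TV} & $C_0,C_1,C_2$ & $\bar a\epsilon/4$, \quad $20AB/(\bar a\epsilon)$, \quad $24ABM/(\bar a^{3/2}\epsilon^2)$\\ \hline
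Theorem \ref{thm:W2} & $C_3,C_4,C_5$ & $C_0/2$, \quad $2\sqrt{C_1}$, \quad $\sqrt{2C_2}$
\end{tabular}
\end{center}

\end{document}
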